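\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\nn}{\mathbf n}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title[Tumor patches with Brinkman's law]{On the regularity of the free boundary for the tumor growth model with Brinkman's law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider patch solutions of the incompressible tumor growth model with Brinkman's law in $\R^d$, $d\ge2$. We show that a $C^{k,\gamma}$ free boundary ($k\ge1$, $0<\gamma<1$) keeps its regularity for all time and generates a Lipschitz velocity, without any smallness or geometric assumption. The result also holds point by point: for an arbitrary bounded initial set, singular points of the boundary are neither created nor removed. The $C^{1,\gamma}$ norm grows at most like $\exp(Ct^2)$, instead of the double exponential which is usual in patch problems.
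\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the free boundary problem describing the growth of a viscous and incompressible tumor. For $x\in\R^d$, $d\ge 2$, the system is
\begin{equation}\label{eq:model}
\begin{cases}
\partial_t n-\dv(n\nabla W)=n\,G(p),\\
-\nu\Delta W+W=p,\\
p=H(W)\,n,\qquad n=\one_{\Omega(t)},\\
\Omega(0)=\Omega_0 .
\end{cases}
\end{equation}
Here $\Omega(t)$ is the region occupied by the tumor, $p$ is the pressure, $v=-\nabla W$ is the velocity of the cells and $\nu>0$ is the viscosity. The second equation is Brinkman's law. The growth rate $G$ decreases with the pressure and vanishes at the homeostatic pressure $P>0$:
\[
G\in C^\infty([0,P]),\qquad G'<0,\qquad G(P)=0 .
\]
Finally $H=(\Id-\nu G)^{-1}$, so that the third equation expresses the constraint $\dv v=G(p)$ in $\Omega(t)$. The boundary $\partial\Omega(t)$ moves with the velocity $v$.

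Models of pressure-limited growth were proposed by Byrne and Drasdo \cite{BD}, among others. For $\nu=0$, Brinkman's law becomes Darcy's law, and one obtains the Hele-Shaw problem derived by Perthame, Quir\'os and V\'azquez \cite{PQV}. Much is known about its free boundary. Mellet, Perthame and Quir\'os \cite{MPQ} used the theory of the obstacle problem to prove that it is smooth for large times. Collins, Jacobs and Kim \cite{CJK} obtained partial regularity in the presence of a diffusing nutrient.

For $\nu>0$, the system \eqref{eq:model} was derived by Perthame and Vauchelet \cite{PV} as the stiff pressure limit of a compressible model. They also constructed planar traveling waves and observed that the pressure jumps across the free boundary. Propagation speeds are studied in \cite{LTWZ} and models with several species in \cite{DPSV,DHRT}. Smooth solutions of a compressible version, with positive density and thus without free boundary, are constructed in \cite{KuT}.

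Very little is known about the free boundary of \eqref{eq:model}, for which there is no comparison principle. Kim and Turanova \cite{KT} proved that the stiff pressure limit is locally uniform away from $\partial\Omega(t)$, and that this set has Lebesgue measure zero if $\partial\Omega_0$ has. They pointed out that a Lipschitz bound on $\nabla W$ would preserve the Hausdorff dimension of the boundary, but that only a log-Lipschitz bound is available. To our knowledge, it has remained open whether a smooth tumor stays smooth, and even whether its boundary stays $(d-1)$-dimensional.

This question is the counterpart of the vortex patch problem. For the 2D Euler equation the latter was solved by Chemin \cite{Ch93}, and by another method by Bertozzi and Constantin \cite{BC}; see \cite{GSR} for the 3D case and \cite{Ch98,Dan} for patches with singular points. The work closest to ours is that of Bertozzi, Garnett, Laurent and Verdera \cite{BGLV}. They proved the persistence of $C^{1,\gamma}$ regularity for the aggregation patches of \cite{BLL}, whose velocity is the gradient of the Newtonian potential of the patch. Other odd homogeneous kernels are treated in \cite{CMOV}. In these results the velocity depends linearly on the patch, and the global estimates rest on a logarithmic inequality which leads to double exponential bounds. For Euler patches in a domain, such a growth does occur \cite{KL}.

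Our purpose is to answer the regularity question for \eqref{eq:model}. A bounded Borel set $\Omega$ determines a potential $W_\Omega$ and a log-Lipschitz field $v_\Omega=-\nabla W_\Omega$ (see Section \ref{sec:prel}). A \emph{patch solution} on an interval containing $0$ is a family of bounded Borel sets such that $t\mapsto\one_{\Omega(t)}$ is continuous in $L^1$ and $\Omega(t)=X_t(\Omega_0)$, where
\begin{equation}\label{eq:flow}
\partial_tX_t(a)=v_{\Omega(t)}(X_t(a)),\qquad X_0(a)=a .
\end{equation}
We call $x\in\partial\Omega$ a \emph{$C^{k,\gamma}$ point} of $\Omega$ if, near $x$ and in suitable orthonormal coordinates, $\Omega=\{z_d<h(z')\}$ with $h\in C^{k,\gamma}$. A \emph{$C^{k,\gamma}$ domain} is a bounded open set, not necessarily connected, all of whose boundary points are of this type. The outer unit normal is denoted by $\nn$.

\begin{definition}\label{def:adm}
A ball $B(x,r)$ with $x\in\partial\Omega$ and $r\le1$ is admissible for $\Omega$ if $\partial\Omega\cap B(x,r)$ consists of $C^{1,\gamma}$ points and any two of them satisfy
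\begin{equation}\label{eq:adm}
\rho^\gamma\,|\nn(y)-\nn(y')|\le|y-y'|^\gamma,\qquad \rho=r-\max\{|y-x|,|y'-x|\}.
\end{equation}
We denote by $r(x,\Omega)$ the largest admissible radius, or $0$ if there is none.
\end{definition}

Thus $r(x,\Omega)>0$ exactly when $x$ is a $C^{1,\gamma}$ point. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $d\ge2$, $k\ge1$, $0<\gamma<1$, and let $\Omega_0\subset\R^d$ be a bounded Borel set. Then \eqref{eq:model} has a unique patch solution. It is defined for all $t\in\R$ and has the following properties.
\begin{enumerate}[(1)]
\item If $\Omega_0$ is a $C^{k,\gamma}$ domain, then so is $\Omega(t)$ for every $t$. Moreover $X\in C^1(\R;C^{k,\gamma}(\overline{\Omega_0}))$, the potential $W(t)$ is $C^{k+1,\gamma}$ up to $\partial\Omega(t)$ from both sides, and
\begin{equation}\label{eq:bounds}
\begin{gathered}
\|\nabla v(t)\|_{L^\infty(\R^d)}\le C_0(1+t^2),\\
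[\nn]_{C^\gamma(\partial\Omega(t))}+\|\nabla X_t^{\pm1}\|_{L^\infty(\R^d)}\le e^{C_0(1+t^2)},
\end{gathered}
\end{equation}
where $C_0$ depends on $d,\nu,G,\gamma$ and $\Omega_0$.
\item For an arbitrary $\Omega_0$, a point $a\in\partial\Omega_0$ is a $C^{k,\gamma}$ point of $\Omega_0$ if and only if $X_t(a)$ is a $C^{k,\gamma}$ point of $\Omega(t)$. In addition, with $C=C(d,\nu,G,\gamma)$,
\begin{equation}\label{eq:radius}
r\big(X_t(a),\Omega(t)\big)\ge r(a,\Omega_0)^2\,e^{-C(1+t^2)} .
\end{equation}
\item If $\Omega_0=\{1<|x|<2\}$, then $[\nn]_{C^\gamma(\partial\Omega(t))}\ge e^{ct}$ for some $c>0$ and all $t\ge0$.
\end{enumerate}
\end{theorem}

For regular data, part (1) provides the Lipschitz bound discussed in \cite{KT}, and shows that the exceptional set in the convergence theorem of that paper is a $C^{k,\gamma}$ hypersurface at each time. Part (2) shows that the eventual smoothing known for Darcy's law fails for every $\nu>0$. By part (3), no bound can be uniform in time. We do not know whether $t^2$ can be replaced by $|t|$ in \eqref{eq:bounds}.

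Let us describe the proof. Our main object is the strain $S_\rho=\nabla e^{\rho^2\Delta}v$ seen at the scale $\rho$. After subtracting the linear field given by $S_\rho$, the rescaled velocity is bounded independently of the geometry of $\Omega$. A similar device is familiar in problems of obstacle type, see \cite{ALS}. We use it to show that the radius of regularity at a boundary particle $x(t)$ is bounded from below by the solution of
\[
r'=-A\,\big(1+|S_r(t,x(t))|\big)\,r .
\]
This estimate involves a single trajectory, which is why the rest of the boundary may be arbitrary.

The bound $|S_r|\lesssim\log(e/r)$ would now give a double exponential. To do better, we use that $v$ is a gradient. We integrate over all scales the proportion of tumor around the particle, and we find that the time derivative of this quantity contains $|S_r|^2$. It follows that, on average in time, the strain is only of size $\sqrt{\log(e/r)}$. This gives \eqref{eq:radius}. The higher regularity then follows from a linear estimate obtained by scaling.

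The remaining sections are arranged in this order. Section \ref{sec:prel} collects the estimates for a fixed set $\Omega$. Section \ref{sec:local} contains uniqueness and local existence. Section \ref{sec:C1} deals with the $C^{1,\gamma}$ regularity. In Section \ref{sec:Ck} we propagate the $C^{k,\gamma}$ regularity and finish the proof of Theorem \ref{thm:main}. Lemma \ref{lem:F} is proved in the appendix.

\section{Preliminaries and auxiliary lemmas}\label{sec:prel}

Unless stated otherwise, constants depend only on $d,\nu,G,\gamma$.

\subsection{The velocity field and its flow}
On $[0,P]$ we have $0<H(0)\le H\le P$ and $0<H'<1$. We extend $H$ smoothly to $\R$ so that $0\le H'\le\beta<1$. The kernel $K$ of $(1-\nu\Delta)^{-1}$ is positive, has integral $1$, and satisfies
\begin{equation}\label{eq:K}
|K(x)|+|\nabla K(x)|\le C|x|^{1-d}e^{-c|x|},\qquad|\nabla^2K(x)|\le C|x|^{-d}e^{-c|x|}.
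\end{equation}
For a bounded Borel set $\Omega$, the map $W\mapsto K*(H(W)\one_\Omega)$ is a contraction of $L^\infty$ which preserves $\{0\le W\le P\}$. Its fixed point is $W_\Omega$. Since $\int_E|x|^{1-d}\dd x\le C|E|^{1/d}$, we have
\begin{equation}\label{eq:cont}
\|W_\Omega\|_{C^1}\le C,\qquad\|W_\Omega-W_{\Omega'}\|_{C^1}\le C|\Omega\triangle\Omega'|^{1/d}.
\end{equation}
The field $v=v_\Omega\in H^1(\R^d)$ satisfies
\begin{equation}\label{eq:sigma}
\dv v=\sigma,\qquad\Delta v=\nabla\sigma,\qquad\sigma:=\frac{H(W)\one_\Omega-W}{\nu},\qquad|\sigma|\le\frac P\nu .
\end{equation}
In $\Omega$ we have $\sigma=g(W)$, where $g=G\circ H$. We set
\[
\eta_\rho(z)=(4\pi\rho^2)^{-d/2}e^{-|z|^2/(4\rho^2)},\qquad v_\rho=\eta_\rho*v,\qquad S_\rho=\nabla v_\rho .
\]

\begin{lemma}\label{lem:S}
For all $x,y\in\R^d$ and $\rho,r>0$,
\begin{gather}
|S_\rho(y)-S_r(x)|\le C\Big(\Big|\log\frac r\rho\Big|+\frac{|y-x|}r\Big),\qquad|S_\rho(x)|\le C(1+|\log\rho|),\label{eq:S1}\\
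|v(y)-v(x)-S_\rho(x)(y-x)|\le C\Big(\rho+\frac{|y-x|^2}\rho\Big).\label{eq:S2}
\end{gather}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:S}]
Since $\partial_\rho\eta_\rho=2\rho\Delta\eta_\rho$, we get from \eqref{eq:sigma}
\begin{equation}\label{eq:drho}
\partial_\rho v_\rho=2\rho\,\nabla\eta_\rho*\sigma .
\end{equation}
Hence $\|\partial_\rho\nabla^jv_\rho\|_{L^\infty}\le C\rho^{-j}$ for $j=0,1,2$. We integrate over $(0,\rho)$ when $j=0$, between $\rho$ and $r$ when $j=1$, and over $(\rho,\infty)$ when $j=2$. This gives
\[
|v_\rho-v|\le C\rho,\qquad|S_\rho-S_r|\le C|\log(r/\rho)|,\qquad|\nabla S_\rho|\le C/\rho .
\]
As $|S_1|\le C$, both \eqref{eq:S1} and \eqref{eq:S2} follow.
\end{proof}

Taking $\rho=|y-x|$, we see that $v_\Omega$ is log-Lipschitz, uniformly in $\Omega$. The flow \eqref{eq:flow} of a patch solution is therefore uniquely defined and consists of homeomorphisms of $\R^d$. On bounded time intervals, $X_t$ and $X_t^{-1}$ have a modulus of continuity in $(t,a)$ which does not depend on the solution. Liouville's formula
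\begin{equation}\label{eq:Liou}
\int\varphi(y)\dd y=\int\varphi(X_t(a))J_t(a)\dd a,\qquad J_t(a)=\exp\int_0^t\sigma(s,X_s(a))\dd s,
\end{equation}
also holds. Indeed, it is true for the flows $X^\rho$ of $v_\rho$. These converge uniformly to $X$ and distort the measure by at most $e^{P|t|/\nu}$, so that $(\eta_\rho*\sigma)\circ X^\rho\to\sigma\circ X$ in $L^1_{\rm loc}$. In particular, a patch solution solves \eqref{eq:model} in the sense of distributions.

\subsection{Estimates in an admissible ball}
Given orthonormal coordinates $z=(z',z_d)$ centered at a point, we write $Q_\ell=\{|z'|<\ell,\ |z_d|<\ell\}$. We fix $c_0\in(0,\frac14)$ such that $(4c_0)^\gamma\le\frac14$.

\begin{lemma}\label{lem:graph}
Let $B(x,r)$ be admissible, $y\in\partial\Omega$, $0<\rho\le r-|y-x|$ and $\ell=c_0\rho$. In coordinates centered at $y$ with $e_d=\nn(y)$, we have
\begin{equation}\label{eq:graph}
\Omega\cap Q_\ell=\{z\in Q_\ell:\ z_d<h(z')\},\qquad h(0)=0,\qquad|\nabla h|\le\tfrac13,
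\end{equation}
and $[\nabla h]_{C^\gamma}\le C\ell^{-\gamma}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:graph}]
We have $Q_\ell\subset B(y,2\ell)\subset B(y,\rho/2)$. By \eqref{eq:adm}, on $\partial\Omega\cap Q_\ell$ there holds $[\nn]_{C^\gamma}\le(2/\rho)^\gamma$ and $|\nn-e_d|\le\frac14$. Thus an upward vertical segment of $Q_\ell$ leaves $\Omega$ transversally at each boundary point that it meets, and so it meets at most one. The boundary is locally a graph of slope at most $\frac13$. The sheet through $0$ can therefore be continued along every ray of the disc $\{|z'|<\ell\}$ without reaching the top or the bottom of $Q_\ell$. This gives \eqref{eq:graph}. The last bound follows from $\partial_ih=-\nn_i/\nn_d$.
\end{proof}

We shall use the classical Schauder estimate across an interface. After a cut-off, it reduces to the estimates of Miranda \cite{Mir} for volume and single layer potentials; see also \cite{Zh}.

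\begin{lemma}\label{lem:Sch}
Let $k\ge1$ and let $h\in C^{k,\gamma}(\{|z'|<1\})$ satisfy $h(0)=0$ and $|\nabla h|\le\frac13$. Set $Q^\pm=Q_1\cap\{\pm(z_d-h(z'))>0\}$. If $u\in H^1(Q_1)$ solves $\Delta u=f+\dv F$ in $Q_1$, then
\[
\sum_\pm\|u\|_{C^{k,\gamma}(Q^\pm\cap Q_{1/2})}\le C\Big(\|u\|_{L^2(Q_1)}+\sum_\pm\|(f,F)\|_{C^{k-1,\gamma}(Q^\pm)}\Big),
\]
where $C$ depends on $d,k,\gamma$ and $\|h\|_{C^{k,\gamma}}$.
\end{lemma}

\begin{lemma}\label{lem:loc}
Let $\ell\le1$. Assume that \eqref{eq:graph} holds in coordinates centered at $y$, with $\|\ell^{-1}h(\ell\,\cdot)\|_{C^{k,\gamma}}\le M$. Then
\[
\tilde v(z)=\frac{v(y+\ell z)-v(y)}\ell-S_\ell(y)z
\]
is bounded by $C(k,M)$ in $C^{k,\gamma}$, on each side of the rescaled graph in $Q_{2^{-k}}$. The same bound holds in all of $Q_{2^{-k}}$ if $Q_\ell$ does not meet $\partial\Omega$.

In particular, in the situation of Lemma \ref{lem:graph},
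\begin{equation}\label{eq:loc}
\|\nabla v-S_\ell(y)\|_{L^\infty(Q_{\ell/2})}+\ell^\gamma[\nabla v]_{C^\gamma(\Omega\cap Q_{\ell/2})}\le C .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:loc}]
By \eqref{eq:S2} we have $|\tilde v|\le C$ in $Q_1$. By \eqref{eq:sigma}, $\Delta\tilde v=\nabla\tilde\sigma$, where on each side $\tilde\sigma$ is a fixed smooth function of $\tilde W(z)=W(y+\ell z)$. Since $\tilde W$ is bounded in $C^1$, Lemma \ref{lem:Sch} gives the case $k=1$. Next,
\[
\nabla\tilde W=-\ell v(y)-\ell^2S_\ell(y)z-\ell^2\tilde v,\qquad\ell^2|S_\ell(y)|\le C .
\]
So a piecewise $C^{j,\gamma}$ bound for $\tilde v$ in $Q_{2^{-j}}$ gives one for $\tilde\sigma$. If $j<k$, Lemma \ref{lem:Sch} turns it into a piecewise $C^{j+1,\gamma}$ bound for $\tilde v$ in $Q_{2^{-j-1}}$. When $Q_\ell$ does not meet $\partial\Omega$, we use the interior Schauder estimates instead.
\end{proof}

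\subsection{The Lagrangian velocity}
Let $D$ be a $C^{k,\gamma}$ domain. We denote by $\mathcal O(D)$ the set of bi-Lipschitz maps in $C^{k,\gamma}(\overline D;\R^d)$. This set is open, and $X(D)$ is a $C^{k,\gamma}$ domain for each $X\in\mathcal O(D)$. The proof of the next lemma is postponed to the appendix.

\begin{lemma}\label{lem:F}
The map $\mathcal F_D(X)=v_{X(D)}\circ X$ is of class $C^1$ from $\mathcal O(D)$ to $C^{k,\gamma}(\overline D;\R^d)$.
\end{lemma}

\section{Uniqueness and local existence of patch solutions}\label{sec:local}

From now on we write the arguments for $t\ge0$. Apart from the example in part (3) of Theorem \ref{thm:main}, they use only bounds on absolute values, and they apply equally to $t\le0$.

\medskip
$\bullet$ Step 1: uniqueness.

\smallskip
We adapt the Lagrangian proof of Yudovich's theorem (see \cite{MP}). Consider two patch solutions with the same datum, and set
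\[
\delta(t)=\sup_{a\in\Omega_0}\Big(|X^1_t(a)-X^2_t(a)|+|\log J^1_t(a)-\log J^2_t(a)|\Big).
\]
This function is continuous and vanishes at $0$. Fix a time at which $\delta\le1/e$. The map $T=X_t^2\circ(X_t^1)^{-1}$ sends $\Omega^1$ onto $\Omega^2$. On $\Omega^1$ we have $|T-\Id|\le\delta$, and the Jacobian $j$ of $T$, in the sense of \eqref{eq:Liou}, satisfies $|\log j|\le\delta$.

Let $f=H(W^1)$, and let $L$ be $K$ or one of its first derivatives. Then
\[
L*\big(f\one_{\Omega^2}-f\one_{\Omega^1}\big)(x)=\int_{\Omega^1}\big[L(x-Ty)f(Ty)j(y)-L(x-y)f(y)\big]\dd y .
\]
The region $|x-y|\le2\delta$ contributes at most $2P\int_{B(0,3\delta)}|L|\le C\delta$. Elsewhere we use
\[
|f(Ty)j(y)-f(y)|\le C\delta,\qquad|L(x-Ty)-L(x-y)|\le C\delta|x-y|^{-d}e^{-c|x-y|}.
\]
So the integral is at most $C\delta\log(1/\delta)$. On the other hand,
\[
\big|L*\big((H(W^2)-H(W^1))\one_{\Omega^2}\big)\big|\le\beta\|L\|_{L^1}\|W^2-W^1\|_{L^\infty}.
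\]
Taking first $L=K$, for which $\beta\|L\|_{L^1}<1$, and then $L=\partial_iK$, we obtain
\[
\|W^1-W^2\|_{C^1}\le C\delta\log(1/\delta).
\]
On $\Omega_0$ we have $\partial_t\log J^i=g(W^i)\circ X^i$, and the fields $v^i$ are log-Lipschitz. Hence $\delta(t)\le C\int_0^t\delta\log(1/\delta)\dd s$ as long as $\delta\le1/e$. Osgood's lemma gives $\delta\equiv0$.

\medskip
$\bullet$ Step 2: local existence for regular domains.

\smallskip
Let $\Omega_0$ be a $C^{k,\gamma}$ domain. By Lemma \ref{lem:F} and Picard's theorem, the problem $\partial_tX=\mathcal F_{\Omega_0}(X)$, $X_0=\Id$, has a maximal solution
\[
X\in C^1([0,T^*);\mathcal O(\Omega_0)).
\]
By uniqueness of trajectories, $X_t$ is the restriction of the flow \eqref{eq:flow} associated with $\Omega(t)=X_t(\Omega_0)$. So these sets form a patch solution, which we call a \emph{classical solution}.

\section{Propagation of the $C^{1,\gamma}$ regularity of the free boundary}\label{sec:C1}

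\subsection{The strain along a trajectory}
The next estimate improves on \eqref{eq:S1} by a square root.

\begin{proposition}\label{prop:quad}
Let $x(t)=X_t(a)$, $a\in\R^d$, be a trajectory of a patch solution, and let $\varepsilon(t)\in(0,1]$ be nonincreasing and $C^1$. Then
\begin{equation}\label{eq:quad}
\int_0^t\big|S_{\varepsilon(s)}(s,x(s))\big|^2\dd s\le C(1+t)\log\frac e{\varepsilon(t)} .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:quad}]
For $0<\rho\le1$ we write $S_\rho=S_\rho(t,x(t))$, $z=y-x(t)$, and
\[
\phi_\rho(t)=\int_{\Omega(t)}\eta_\rho(z)\dd y\in[0,1].
\]
By \eqref{eq:Liou} and then \eqref{eq:S2},
\[
\phi_\rho'=\int_\Omega\big[\nabla\eta_\rho(z)\cdot(v(y)-v(x))+\eta_\rho(z)\sigma(y)\big]\dd y
=\int_\Omega\nabla\eta_\rho(z)\cdot S_\rho z\dd y+O(1).
\]
For every matrix $S$, the Gaussian satisfies
\[
\nabla\eta_\rho\cdot Sz=-2\rho^2\,S:\nabla^2\eta_\rho-(\tr S)\,\eta_\rho .
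\]
Since $\tr S_\rho=(\eta_\rho*\sigma)(x)$ is bounded, we obtain
\begin{equation}\label{eq:phi}
\phi_\rho'=-S_\rho:M_\rho+O(1),\qquad M_\rho:=2\rho^2\,(\nabla^2\eta_\rho*\one_\Omega)(x).
\end{equation}

The same matrix $M_\rho$ governs the dependence of the strain on the scale. Let $q(t)=H(W(t,x(t)))\in[H(0),P]$. As $W$ is Lipschitz,
\[
\nu\sigma(y)=q\one_\Omega(y)-W(x)+O(|z|).
\]
Since $\nabla^2\eta_\rho$ has mean zero, \eqref{eq:drho} gives
\[
\rho\,\partial_\rho S_\rho=2\rho^2(\nabla^2\eta_\rho*\sigma)(x)=\frac q\nu M_\rho+O(\rho).
\]
We insert this in \eqref{eq:phi} and use $\rho|S_\rho|\le C$. The result is
\[
\phi'_\rho=-\frac\nu{2q}\,\rho\,\partial_\rho|S_\rho|^2+O(1),
\]
where $q$ does not depend on $\rho$. Therefore the function $\Phi(t)=\int_{\varepsilon(t)}^1\phi_\rho(t)\,\frac{\mathrm d\rho}\rho$ satisfies
\[
\Phi'=\frac\nu{2q}\big(|S_\varepsilon|^2-|S_1|^2\big)-\frac{\varepsilon'}\varepsilon\phi_\varepsilon+O\Big(\log\frac1\varepsilon\Big).
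\]
Now $0\le\Phi\le\log(1/\varepsilon)$, $|S_1|\le C$ and $\int_0^t|\varepsilon'/\varepsilon|\le\log(1/\varepsilon(t))$. An integration in time gives \eqref{eq:quad}.
\end{proof}

\subsection{Persistence of admissible balls}

\begin{proposition}\label{prop:ball}
Consider a classical solution on $[0,T]$. Let $B(a,r_0)$ be admissible for $\Omega_0$, and let $x(t)=X_t(a)$. Then for $0\le t\le T$ the ball with center $x(t)$ and radius $r_0^2e^{-C(1+t^2)}$ is admissible for $\Omega(t)$, and it is contained in $X_t(B(a,r_0/2))$. The constant $C$ does not depend on the solution.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:ball}]
Let $A$ be a large constant, and define $r(t)$ by
\begin{equation}\label{eq:ode}
r'=-A\,\Gamma\,r,\qquad\Gamma(t):=1+|S_{r(t)}(t,x(t))|,\qquad r(0)=r_0/2 .
\end{equation}
By \eqref{eq:S1}, the solution exists and is positive on $[0,T]$. By \eqref{eq:S2},
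\begin{equation}\label{eq:rel}
|v(y)-v(x)|\le C\,\Gamma\,r\qquad\text{for }|y-x|\le r .
\end{equation}
So for large $A$ no trajectory can enter the ball $B(x(t),r(t))$. This ball is therefore contained in $X_t(B(a,r_0/2))$.

\medskip
$\bullet$ Step 1: the ball $B(x(t),r(t))$ is admissible.

\smallskip
For $b\ne b'$ in $\partial\Omega_0$, let $y=X_t(b)$ and $y'=X_t(b')$, with normals $\nn$ and $\nn'$. Set
\[
\rho=r-\max\{|y-x|,|y'-x|\},\qquad\theta=\rho_+^\gamma\,\frac{|\nn-\nn'|}{|y-y'|^\gamma},\qquad\Theta(t)=\sup_{b\ne b'}\theta .
\]
The ball is admissible exactly when $\Theta\le1$. We have $\Theta(0)\le2^{-\gamma}$, because $r(0)=r_0/2$.

The normal at $X_t(b)$ is the unit vector along $(\nabla X_t(b))^{-T}\nn(0,b)$. As a function of $b$, it is Lipschitz in time with values in $C^\gamma(\partial\Omega_0)$. The functions $\theta$ are thus equicontinuous in time, and $\Theta$ is continuous. The same formula gives
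\begin{equation}\label{eq:normal}
\frac{\mathrm d\nn}{\mathrm dt}=-(\nabla v)^T\nn+\big(\nn\cdot(\nabla v)\nn\big)\nn ,
\end{equation}
where $\nabla v$ stands for the trace from inside $\Omega(t)$.

We claim that $\theta'\le0$ at almost every time at which $\Theta\le1$ and $\theta\ge\frac12$. At such a time, set
\[
\ell=c_0\rho,\qquad L=\Gamma+\log(r/\rho)\le\Gamma r/\rho .
\]
Lemma \ref{lem:graph} applies at $y$ and at $y'$. By \eqref{eq:loc} and \eqref{eq:S1}, we have $|\nabla v|\le CL$ in the cylinders $Q_{\ell/2}$ centered at these two points. Let us check that
\begin{equation}\label{eq:pair}
|v(y)-v(y')|\le CL|y-y'|,\qquad|\nabla v(y)-\nabla v(y')|\le CL|\nn-\nn'| .
\end{equation}
Suppose first that $|y-y'|<\ell/2$. The first bound is then clear. For the second, \eqref{eq:loc} and $\theta\ge\frac12$ give
\[
|\nabla v(y)-\nabla v(y')|\le C\big(|y-y'|/\rho\big)^\gamma\le2C|\nn-\nn'| .
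\]
Suppose now that $s=|y-y'|\in[\ell/2,2r]$. By \eqref{eq:S2} and \eqref{eq:S1},
\[
|v(y)-v(y')|\le(C+|S_s(y)|)\,s\le CLs .
\]
Moreover $\theta\ge\frac12$ forces $|\nn-\nn'|\ge\frac12(c_0/2)^\gamma$, so the second bound follows from $|\nabla v|\le CL$. This proves \eqref{eq:pair}.

By \eqref{eq:normal} and \eqref{eq:pair}, the logarithmic derivatives of $|\nn-\nn'|$ and $|y-y'|$ are bounded by $CL$ in absolute value. By \eqref{eq:ode} and \eqref{eq:rel}, $\rho'\le(C-A)\Gamma r$. Hence
\[
\frac{\theta'}\theta\le CL+\gamma\,\frac{\rho'}\rho\le\big(C+\gamma(C-A)\big)\frac{\Gamma r}\rho\le0
\]
once $A$ is fixed large enough. The claim is proved.

Consequently, on any interval $[0,t]$ on which $\Theta\le1$, we have in fact $\Theta\le2^{-\gamma}$. By continuity, $\Theta\le2^{-\gamma}$ on $[0,T]$.

\medskip
$\bullet$ Step 2: lower bound for the radius.

\smallskip
Let $N(t)=\log(e/r(t))$, so that $N'=A\Gamma$. The Cauchy--Schwarz inequality and Proposition \ref{prop:quad} with $\varepsilon=r$ give
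\[
N(t)\le N(0)+At+C(1+t)\sqrt{N(t)} .
\]
Thus $N(t)\le2N(0)+C(1+t^2)$, that is, $r(t)\ge r_0^2e^{-C(1+t^2)}$. Since a smaller concentric ball is again admissible, the proof is complete.
\end{proof}

\subsection{Lipschitz bounds for the velocity and the flow}\label{sec:Lip}
We now show that a classical solution satisfies \eqref{eq:bounds} on $[0,T^*)$. At time $0$, every ball centered on $\partial\Omega_0$ with radius $r_0\le\min\{1,[\nn]_{C^\gamma(\partial\Omega_0)}^{-1/\gamma}\}$ is admissible. Fix $t<T^*$. By Proposition \ref{prop:ball}, for all $s\le t$ the radius
\[
r_*=r_0^2e^{-C(1+t^2)}
\]
is admissible at every point of $\partial\Omega(s)$. In particular $[\nn]_{C^\gamma(\partial\Omega(t))}\le Cr_*^{-\gamma}$.

Let $\varepsilon=c_0r_*/8$. We claim that
\begin{equation}\label{eq:everywhere}
\|\nabla v(s)-S_\varepsilon(s)\|_{L^\infty(\R^d)}\le C\qquad\text{for }s\le t .
\end{equation}
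At distance less than $4\varepsilon$ from the boundary, this follows from \eqref{eq:loc} at the nearest boundary point, together with \eqref{eq:S1}. At the other points it is the interior case of Lemma \ref{lem:loc} with $\ell=\varepsilon$. It follows that
\[
\|\nabla v(t)\|_{L^\infty}\le C\log(e/\varepsilon)\le C_0(1+t^2).
\]

By \eqref{eq:everywhere} and \eqref{eq:S1}, we also have $|v(y)-v(x)|\le(C+|S_\varepsilon(x)|)|y-x|$ whenever $|y-x|\le\varepsilon$. Let $a\in\R^d$, and let $b$ be so close to $a$ that the two trajectories stay within distance $\varepsilon$ on $[0,t]$. Proposition \ref{prop:quad} gives
\[
\Big|\log\frac{|X_t(b)-X_t(a)|}{|b-a|}\Big|\le Ct+C(1+t)\sqrt{\log(e/\varepsilon)}\le C_0(1+t^2).
\]
This bounds the pointwise Lipschitz constants of $X_t$ and $X_t^{-1}$ everywhere in $\R^d$, and \eqref{eq:bounds} follows.

\section{Propagation of the $C^{k,\gamma}$ regularity of the free boundary}\label{sec:Ck}

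\subsection{A linear estimate for the highest derivatives}
We use weighted seminorms like those of the interior Schauder theory \cite{GT}. Let $V$ be a ball, $\rho_b=\dist(b,\partial V)$ and $\mu=k-1+\gamma$. Set
\[
[X]_V=\sup_{b\ne b'\in\Omega_0\cap V}\min\{\rho_b,\rho_{b'}\}^{\mu}\,\frac{|\nabla^kX(b)-\nabla^kX(b')|}{|b-b'|^\gamma}.
\]

\begin{lemma}\label{lem:tame}
Let $\Omega_0$ be a $C^{k,\gamma}$ domain, and let $X$ be a homeomorphism of $\R^d$ whose restriction belongs to $\mathcal O(\Omega_0)$. Set $\Omega=X(\Omega_0)$ and $v=v_\Omega$. Assume that $X$ is $\Lambda$-bi-Lipschitz on $V$ and that $|\nabla v|\le\Lambda$ on $X(V)$. Then
\[
[v\circ X]_V\le C\,(1+[X]_V).
\]
Here $C$ depends also on $k$, $\Lambda$, $V$, and on the part of $\Omega_0$ lying in an arbitrarily small fixed neighborhood of $\overline V$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:tame}]
Let $N=1+[X]_V$ and $b\in\Omega_0\cap V$. Set $\lambda=\rho_bN^{-1/\mu}$ and $\ell=\kappa\lambda$, with $\kappa$ small. On $\Omega_0\cap B(b,\lambda/2)$ we have $|\nabla X|\le\Lambda$ and $[\nabla^kX]_{C^\gamma}\le C\lambda^{-\mu}$. By interpolation,
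\[
\lambda^{j-1}|\nabla^jX|+\lambda^{j-1+\gamma}[\nabla^jX]_{C^\gamma}\le C\qquad\text{on }\Omega_0\cap B(b,\lambda/4),\quad1\le j\le k .
\]
Thus the rescaled map $\tilde X(z)=\ell^{-1}(X(b+\ell z)-X(b))$ satisfies
\begin{equation}\label{eq:resc}
\|\nabla\tilde X\|_{C^{k-1,\gamma}}\le C,\qquad[\nabla\tilde X]_{C^\gamma}\le C\kappa^\gamma
\end{equation}
on the part of the rescaled domain where $|z|<1/(4\kappa)$.

The image of $B(b,\lambda/4)$ contains $B(X(b),\ell/(4\kappa\Lambda))$. The normal to $\partial\Omega$ is the unit vector along $(\nabla X)^{-T}\nn_{\partial\Omega_0}$, so in this ball it satisfies $\ell^\gamma[\nn]_{C^\gamma}\le C\kappa^\gamma$. We fix $\kappa$, independently of $b$ and $N$, so small that $B(x,\ell/c_0)$ is admissible and contained in $X(B(b,\lambda/4))$ for all $x\in\partial\Omega\cap B(X(b),(\Lambda+1)\ell)$.

At each such $x$, Lemma \ref{lem:graph} gives \eqref{eq:graph}. After rescaling, this graph is the image under $\tilde X$ of a piece of the rescaled surface $\partial\Omega_0$. So $\|\ell^{-1}h(\ell\,\cdot)\|_{C^{k,\gamma}}\le C$, by \eqref{eq:resc} and the inverse function theorem.

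We apply Lemma \ref{lem:loc} at these boundary points. At the points of $B(X(b),\Lambda\ell)$ lying at distance at least $2^{-k-1}\ell$ from $\partial\Omega$, we apply its interior case at the scale $2^{-k-2}\ell$. The matrices $S$ subtracted in that lemma are bounded by $C(1+\Lambda)$, by \eqref{eq:S2} and the assumption on $\nabla v$. We conclude that $(\nabla v)(X(b)+\ell\,\cdot)$ is bounded in $C^{k-1,\gamma}$ on the rescaled set $\Omega\cap B(X(b),\Lambda\ell)$. Composing with $\tilde X$ and scaling back, we get
\[
\ell^{k-1}|\nabla^k(v\circ X)(b)|+\ell^\mu\,[\nabla^k(v\circ X)]_{C^\gamma(\Omega_0\cap B(b,\ell))}\le C .
\]
Now let $b'\in\Omega_0\cap V$ with $\rho_{b'}\ge\rho_b$. We use the second term if $|b-b'|<\ell$, and otherwise the first term at $b$ and at $b'$. In both cases the H\"older quotient is at most $C\ell^{-\mu}\le C\rho_b^{-\mu}N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
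Uniqueness was proved in Section \ref{sec:local}. The rest takes four steps.

\medskip
$\bullet$ Step 1: regular domains.

\smallskip
Let $\Omega_0$ be a $C^{k,\gamma}$ domain, and suppose that $T^*<\infty$. By Section \ref{sec:Lip}, $v(t)$ and $X_t^{\pm1}$ are uniformly Lipschitz on $\R^d$ for $t<T^*$. We apply Lemma \ref{lem:tame} with an open ball $V\supset\overline{\Omega_0}$, and obtain
\begin{equation}\label{eq:Gron}
[X_t]_V\le C\int_0^t\big(1+[X_s]_V\big)\dd s .
\end{equation}
By Gr\"onwall's lemma and interpolation, $X_t$ and $\partial_tX_t$ are bounded in $C^{k,\gamma}(\overline{\Omega_0})$. Hence $X_t$ converges in this space as $t\to T^*$. The limit is bi-Lipschitz, so it belongs to $\mathcal O(\Omega_0)$. This contradicts the maximality of $T^*$.

Thus $T^*=\infty$. The regularity of $W$ is given by Lemma \ref{lem:loc}, and part (1) is proved.

\medskip
$\bullet$ Step 2: existence for arbitrary sets.

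\smallskip
Let $\Omega_0^j$ be uniformly bounded $C^{k,\gamma}$ domains with $|\Omega_0^j\triangle\Omega_0|\to0$. By Vitali's covering theorem, we may take for instance finite unions of balls with disjoint closures. The corresponding flows $X^j$ and their inverses are equicontinuous. Along a subsequence they converge locally uniformly to homeomorphisms $X_t$ and their inverses. All these maps distort the measure by at most $e^{P|t|/\nu}$.

Approximating $\one_{\Omega_0}$ in $L^1$ by continuous functions, we deduce that
\[
|\Omega^j(t)\triangle X_t(\Omega_0)|\to0,
\]
locally uniformly in $t$. By \eqref{eq:cont} the velocities converge uniformly. So $\Omega(t)=X_t(\Omega_0)$ is the patch solution with datum $\Omega_0$.

\medskip
$\bullet$ Step 3: regular points.

\smallskip
Let $a$ be a $C^{k,\gamma}$ point of $\Omega_0$. Choose an admissible ball $B(a,r_0)$ in which the boundary is $C^{k,\gamma}$. If $k=1$, we take $r_0=r(a,\Omega_0)$. Then \eqref{eq:graph} holds at $a$ with $\ell=c_0r_0$.

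By flattening the graph and rounding off corners, we find a $C^{k,\gamma}$ domain $D$ such that
\[
\Omega_0\cap Q_{\ell/2}\subset D\subset\Omega_0\cap Q_\ell .
\]
In Step 2 we take for $\Omega_0^j$ the union of $D$ and of finitely many balls whose closures are pairwise disjoint and avoid $\overline D\cup\overline{Q_{\ell/2}}$. Then $\Omega^j_0=\Omega_0$ in $B(a,\ell/2)$.

Fix $t>0$ and $b\in\partial\Omega_0\cap B(a,\ell/2)$. By Proposition \ref{prop:ball} and \eqref{eq:loc}, there are $\delta,\Lambda>0$, independent of $j$, such that
\[
|\nabla v^j(s)|\le\Lambda\quad\text{in }B(X^j_s(b),\delta),\qquad0\le s\le t .
\]
Let $V\Subset B(a,\ell/2)$ be a ball centered at $b$, of radius less than $\delta e^{-\Lambda t}$. Then $X^j_s(V)\subset B(X^j_s(b),\delta)$, and $X_s^j$ is $e^{\Lambda t}$-bi-Lipschitz on $V$. Lemma \ref{lem:tame} gives \eqref{eq:Gron} for $X^j$, with a constant independent of $j$.

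It follows that, on a neighborhood of $b$ in $\overline{\Omega_0}$, the maps $X_t^j$ are bounded in $C^{k,\gamma}$ and converge in $C^1$. Their limit $X_t$ is $C^{k,\gamma}$ and bi-Lipschitz there. Since $X_t$ is a homeomorphism of $\R^d$, the point $X_t(b)$ is a $C^{k,\gamma}$ point of $\Omega(t)$. Moreover, the normal at $X_t(b)$ is the limit of the normals at $X^j_t(b)$.

The choice $b=a$ gives one implication in part (2). The other follows by solving backward from $\Omega(t)$.

To prove \eqref{eq:radius}, let $r_1=(\ell/2)^2e^{-C(1+t^2)}$. By Proposition \ref{prop:ball}, the ball $B(X_t^j(a),r_1)$ is admissible for $\Omega^j(t)$ and is contained in $X^j_t(B(a,\ell/4))$. Thus every point of $\partial\Omega(t)\cap B(X_t(a),r_1)$ is of the form $X_t(b)$ with $b\in\partial\Omega_0$ and $|b-a|\le\ell/4$. We have just seen that such points are regular and that the normals converge. So \eqref{eq:adm} passes to the limit, and $B(X_t(a),r_1)$ is admissible for $\Omega(t)$. This proves part (2).

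\medskip
$\bullet$ Step 4: the annulus.

\smallskip
By uniqueness the solution is radial, say $\Omega(t)=\{R_1(t)<|x|<R_2(t)\}$. Outside the tumor we have $\Delta W=W/\nu>0$, so $|x|^{d-1}\partial_{|x|}W$ is increasing there. This quantity vanishes at the origin and at infinity. Hence $R_1'<0<R_2'$, and $\Omega(t)\supset\Omega_0$ for $t\ge0$. Consequently $W\ge H(0)\,K*\one_{\Omega_0}\ge c>0$ in the unit ball, and
\[
R_1'=-\frac{R_1^{1-d}}\nu\int_0^{R_1}s^{d-1}W\dd s\le-\frac c{\nu d}R_1 .
\]
Comparing the normals at two opposite points of the inner sphere, we get $[\nn]_{C^\gamma}\ge R_1^{-\gamma}$. This proves part (3).\qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:F}]
We use the standard method of pulling the equations back to a fixed domain. For $X_0\in\mathcal O(D)$, composition on the right with $X_0$ is a linear isomorphism of H\"older spaces, and
\[
\mathcal F_D(Y\circ X_0)=\mathcal F_{X_0(D)}(Y)\circ X_0 .
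\]
It is therefore enough to consider $X=\Id+\xi$ with $\xi$ small in $C^{k,\gamma}(\overline D)$.

Let $E$ be a bounded linear extension operator into $C^{k,\gamma}$ maps supported in a fixed ball. Then $Z=\Id+E\xi$ is a diffeomorphism of $\R^d$. The coefficients
\[
J=\det\nabla Z,\qquad B=J(\nabla Z)^{-1},\qquad A=J(\nabla Z)^{-1}(\nabla Z)^{-T}
\]
depend smoothly on $\xi$ in $C^{k-1,\gamma}(\R^d)$.

Let $\mathcal Y$ be the Banach space of $L^2$ functions with finite $C^{k-1,\gamma}$ norm on $D$ and on $\R^d\setminus\overline D$. Let $\mathcal X$ be the space of $H^1$ functions with finite $C^{k,\gamma}$ norm on these two sets. The operator
\[
\mathcal T(f,F)=(1-\nu\Delta)^{-1}(f+\dv F)
\]
is bounded from $\mathcal Y^{1+d}$ to $\mathcal X$. Indeed, $u=\mathcal T(f,F)$ is bounded in $H^1$, and in $C^\gamma(\R^d)$ by \eqref{eq:K}. One then applies $k$ times Lemma \ref{lem:Sch} and the interior Schauder estimates to $\nu\Delta u=u-f-\dv F$. The same induction shows that $W_D\in\mathcal X$.

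The functions $w=W_{Z(D)}\circ Z$ and $U=v_{Z(D)}\circ Z$ satisfy
\begin{align}
w&=\mathcal T\big((1-J)w+JH(w)\one_D,\ \nu(A-\Id)\nabla w\big),\label{eq:w}\\
U_i&=\mathcal T\big((1-J)U_i,\ \nu(A-\Id)\nabla U_i-H(w)\one_DBe_i\big).\label{eq:U}
\end{align}
The second equation is the pull-back of $(1-\nu\Delta)v_i=-\partial_ip$.

Since $H$ is smooth, the right-hand side of \eqref{eq:w} is a $C^1$ function of $(\xi,w)$ with values in $\mathcal X$. At $(0,W_D)$ its derivative in $w$ is
\[
\mathcal L\varphi=K*\big(H'(W_D)\one_D\,\varphi\big).
\]
The operator $\mathcal L$ is compact on $\mathcal X$, because $C^{k,\gamma}(\overline D)$ embeds compactly in $C^{k-1,\gamma}(\overline D)$. Moreover $\|\mathcal L\varphi\|_{L^\infty}\le\beta\|\varphi\|_{L^\infty}$. So $\Id-\mathcal L$ is injective, and hence invertible.

The implicit function theorem gives a $C^1$ branch $\xi\mapsto w(\xi)\in\mathcal X$ of solutions of \eqref{eq:w}. The function $w(\xi)\circ Z^{-1}$ is a bounded fixed point of the contraction which defines $W_{Z(D)}$, so the two coincide.

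Finally, \eqref{eq:U} is linear in $U_i$, with an operator of small norm on the right. It therefore has a solution in $\mathcal X$ which is $C^1$ in $\xi$. By uniqueness in $H^1$ for $1-\nu\Delta$, this solution is the $i$-th component of $v_{Z(D)}\circ Z$. The restriction of $v_{Z(D)}\circ Z$ to $\overline D$ is $\mathcal F_D(\Id+\xi)$, and the lemma follows.
\end{proof}

\end{document}
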